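\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,lmodern,amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\proj}{\mathbb P}
\newcommand{\A}{\mathscr A}
\newcommand{\F}{\mathscr F}
\newcommand{\Lr}{\mathscr L}
\newcommand{\Cr}{\mathcal C}
\newcommand{\Pa}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}

\title{Non algebraic attractors of codimension one are not pluripolar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{Résumé}
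\begin{abstract}
Nous montrons qu'un attracteur de codimension $1$ d'un endomorphisme holomorphe de $\proj^k(\C)$ est soit une hypersurface algébrique, soit de dimension de Hausdorff strictement supérieure à $2k-2$, donc non pluripolaire. Dans la famille étudiée par S. Daurat, nous caractérisons les ensembles attractifs de petit degré topologique. Deux exemples précisent les limites de ces résultats.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
We prove that an attractor of codimension $1$ of a holomorphic endomorphism of $\proj^k(\C)$ either is an algebraic hypersurface or has Hausdorff dimension strictly larger than $2k-2$, and so is not pluripolar. No genericity is assumed. In the family studied by S. Daurat, we determine exactly which attracting sets are of small topological degree. We also show that a non algebraic attracting set which is not an attractor can be pluripolar, and that small topological degree does not give H\"older quasi-potentials.
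\end{abstract}

\section*{Introduction}

Let $f$ be a holomorphic endomorphism of $\proj^k=\proj^k(\C)$, $k\geq2$, of algebraic degree $d\geq2$. Its proper attracting sets lie away from the support of the equilibrium measure, but the dynamics on them can still be chaotic. The simplest ones are algebraic, like the hyperplane at infinity of a polynomial map. Non algebraic attractors were constructed in \cite{JW,FS,Ro}. T.C. Dinh \cite{Di}, and J. Taflin \cite{Ta} in general, attached invariant currents and measures to attracting sets. An attracting set of codimension $1$ supports a positive closed $(1,1)$-current, so its Hausdorff dimension is at least $2k-2$. We ask when it is really larger than a hypersurface.

S. Daurat \cite{Da} gave a sufficient condition, small topological degree, under which the attracting set supports a current with bounded quasi-potential and is therefore non pluripolar. Let $\F_d$ be the set of triples $(P,Q,R)$ of homogeneous polynomials of degree $d$ on $\C^2$ such that $P$ and $Q$ vanish together only at the origin. The main theorem of \cite{Da} states that
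\begin{equation}\label{family}
f:[z:w:t]\mapsto[P(z,w):Q(z,w):t^d+\eps R(z,w)]
\end{equation}
satisfies this condition when $(P,Q,R)$ lies in a non empty Zariski open subset of $\F_d$ and $\eps\neq0$ is small. Daurat and Taflin \cite{DT} extended this to the analogous family on $\proj^k$. They also proved that the quasi-potential is continuous, with a logarithmic modulus. They left open its H\"older continuity, which would have given a lower bound for the Hausdorff dimension.

We show that neither genericity, nor the form \eqref{family}, nor small topological degree is needed for an attractor to be large. The only obstruction is the obvious one.

\begin{theorem}\label{thA}
Let $\A$ be an attracting set of codimension $1$ for an endomorphism of $\proj^k$. Then at least one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $\dim_H\A>2k-2$, and in particular $\A$ is not pluripolar;
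\item the support of every invariant positive closed $(1,1)$-current of mass $1$ on $\A$ is an algebraic hypersurface, which is itself an attracting set.
\end{enumerate}
Consequently, an attractor of codimension $1$ is either an algebraic hypersurface or of Hausdorff dimension strictly larger than $2k-2$.
\end{theorem}

Attracting sets of dimension $0$ are finite \cite{Ta}. Hence \emph{every attractor in $\proj^2$ is finite, or an algebraic curve, or of Hausdorff dimension $>2$}. There is no uniform gap, since the dimension can be arbitrarily close to $2$ \cite[Prop.~2.17]{FS}. By a theorem of N. Fakhruddin \cite{Fa}, an endomorphism outside a countable union of proper algebraic subsets of the parameter space has no periodic hypersurface. For such a map, (a) holds for all attracting sets of codimension $1$.

For the maps \eqref{family}, we can also replace the generic condition of \cite{Da} by a necessary and sufficient one. Put $U_\rho=\{|t|<\rho\max(|z|,|w|)\}$.

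\begin{theorem}\label{thB}
Let $(P,Q,R)\in\F_d$ be arbitrary, and let $\eps\in\C$ and $\rho>0$ be such that the map \eqref{family} satisfies $f(U_\rho)\Subset U_\rho$. Then $\A=\bigcap f^n(U_\rho)$ is either an algebraic curve or of Hausdorff dimension $>2$. Moreover, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $f$ is of small topological degree on $\A$;
\item the attracting current has a bounded quasi-potential;
\item $\A$ is not algebraic, and at each point of $\A$ of period $n$, the local degree of $f^n$ is less than $d^n$.
\end{enumerate}
\end{theorem}

A suitable $\rho$ exists as soon as $\eps$ is small. Two natural strengthenings of these theorems are false.

\begin{theorem}\label{thC}
\begin{enumerate}[\upshape(1)]
\item There is an endomorphism of $\proj^2$ with an attracting set which is non algebraic, pluripolar and of Hausdorff dimension $2$.
\item In every degree $d\geq2$, there are maps \eqref{family} of small topological degree on $\A$ whose attracting current has no H\"older continuous quasi-potential.
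\end{enumerate}
\end{theorem}

Thus the last assertion of Theorem \ref{thA} does not extend to all attracting sets, and the H\"older problem of \cite{DT} has a negative answer.

The proof of Theorem \ref{thA} goes as follows. If $\A$ is small, the quasi-potential of an invariant current controls the number of preimages which stay near its support. When the current has no algebraic part, its Lelong numbers vanish almost everywhere for the associated measure. This forces typical histories to branch at a rate strictly less than $d^{k-1}$, and such a gap yields extra dimension. That a gap between entropy and folding entropy \cite{Ru} produces dimension is a known principle, see for instance \cite{FH} for iterated function systems. Here we have to prove the gap, in the presence of critical points and without hyperbolicity. We borrow the regularisation and domination of currents from \cite{Di,Ta}, and the use of inverse branches goes back to \cite{BD}. F. Bianchi and Y.M. He \cite{BH} recently proved that ergodic measures of entropy $>(k-1)\log d$ do not charge pluripolar sets. Their theorem does not apply here, since the entropy on $\A$ is exactly $(k-1)\log d$ \cite{Ta}.

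Section 1 contains preliminaries. In Section 2 we introduce stable currents and prove the gap. Sections 3 and 4 contain the proofs of Theorems \ref{thA} and \ref{thB}. In Section 5 we prove Theorem \ref{thC} and list what remains open, in particular the case of higher codimension.

\section{Preliminaries}

\subsection{Attracting sets and attractors}

Throughout, $s=k-1$ and $\omega$ is the Fubini--Study form of mass $1$. We use the distance $\dist([z],[z'])=\|z\wedge z'\|/(\|z\|\|z'\|)$, and $E_r$ is the open $r$-neighbourhood of a set $E$. We write $\Cr(E)$ for the set of positive closed $(1,1)$-currents of mass $1$ with support in $E$. Preimages are counted with multiplicity.

A set $\A$ is \emph{attracting} if $\A=\bigcap f^n(U)$ for an open set $U$ with $f(U)\Subset U$, called a \emph{trapping region}. It is an \emph{attractor} if $f$ is also topologically mixing on it. We shall only use that an attractor contains no smaller non empty attracting set. We say that $\A$ has \emph{codimension} $1$ if $\A\neq\proj^k$ and $\Cr(\A)\neq\emptyset$.

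In that case, $f$ is of \emph{small topological degree} on $\A$ if, for some $n$, every point has fewer than $d^{ns}$ preimages under $f^n$ in some fixed trapping region. By upper semicontinuity, it is equivalent to count only the preimages lying in $\A$.

Let $\Lr=d^{-s}f_*$. It preserves $\Cr(\A)$, commutes with $dd^c$, and acts on functions by
$$\Lr\varphi(x)=d^{-s}\sum_{f(y)=x}\varphi(y).$$
A current $\tau$ is \emph{invariant} if $\Lr\tau=\tau$. Its support $X$ then satisfies $f(X)=X$. Ces\`aro means show that $\Cr(\A)$ contains invariant currents.

Put $T_n=d^{-n}(f^n)^*\omega$. The Green current is $T=\omega+dd^c\gamma$ with $\gamma$ continuous \cite{DS}, and
\begin{equation}\label{green}
T-T_n=dd^c(d^{-n}\gamma\circ f^n).
\end{equation}
To an invariant $\tau\in\Cr(\proj^k)$ we associate the probability measures
$$\sigma_n=\tau\wedge T_n^s,\qquad \nu=\tau\wedge T^s.$$
We have $f_*\sigma_{n+1}=\sigma_n$ and $\sigma_n\to\nu$, so $\nu$ is invariant. For a function $\psi$, we write $\psi_n=\sum_{j=0}^{n-1}\psi\circ f^j$.

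\subsection{Pluri-potential theory}

We refer to \cite{De,Ho} for the standard facts used below. A \emph{quasi-potential} of $S\in\Cr(\proj^k)$ is a quasi-psh function $u$ with $S=\omega+dd^cu$. We normalise it by $\max u=0$. These functions form a compact subset of $L^1$. Since the supremum of a psh function on a ball of radius $r$ is convex in $\log r$, we have
\begin{equation}\label{lower}
\sup_{B(x,r)}u\geq-C(1+|\log r|)\qquad(x\in\proj^k,\ 0<r<1).
\end{equation}
The quotient of the left hand side by $\log r$ tends to the Lelong number of $S$ at $x$ as $r\to0$.

The first lemma is the usual regularisation by automorphisms.

\begin{lemma}\label{reg}
Let $0<\eta<1$. To each $S\in\Cr(\proj^k)$ one can associate a smooth form $S^\eta=S+dd^c\varphi_S^\eta$ in $\Cr(\proj^k)$ such that:
\begin{enumerate}[\upshape(a)]
\item $\varphi_S^\eta\geq0$ is lower semicontinuous, it is positive exactly on $(\supp S)_\eta$, and $u+\varphi_S^\eta$ is smooth, where $u$ is the quasi-potential of $S$;
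\item $S^\eta$ is strictly positive on $(\supp S)_\eta$, and $S^\eta\leq C_\eta\,\omega$ with $C_\eta$ independent of $S$.
\end{enumerate}
Moreover, $\varphi^\eta_S\to0$ in $L^1$ as $\eta\to0$.
\end{lemma}

\begin{proof}
The function $V(z)=u([z])+\log\|z\|$ is psh on $\C^{k+1}$. On the space of square matrices $\theta$ of size $k+1$, take a smooth radial probability density which is positive exactly on the Hilbert--Schmidt ball of radius $\eta$. Let $V^\eta(z)$ be the mean of $V(z+\theta z)$. It is psh, logarithmically homogeneous and smooth off $0$. Put $\varphi^\eta_S=V^\eta-V$.

If $\|z\|=1$, then $\theta z$ has a radial density which is positive exactly on the ball of radius $\eta$, and the ball $B(z,\eta)$ projects onto $B([z],\eta)$. The sub-mean value inequality is an equality exactly when $V$ is harmonic, hence pluriharmonic, on $B(z,\eta)$. This gives (a).

If $e$ is a unit vector orthogonal to $z$, then $(\theta z,\theta e)$ has positive density on the ball of radius $\eta$ in $\C^{2k+2}$. So the Levi form of $V^\eta$ at $z$ in the direction $e$ is an average of that of $V$ over the points of $B(z,\eta)$ and, at each point, over an open set of directions. This gives the strict positivity. The upper bound follows from the compactness of $\Cr(\proj^k)$, and the last assertion is standard.
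\end{proof}

\begin{lemma}\label{compare}
Let $S,\Theta,\Theta_1,\Theta_2\in\Cr(\proj^k)$, the last three having continuous quasi-potentials, and write $\Theta_1-\Theta_2=dd^cw$. Let $v:\proj^k\to[-\infty,\infty)$ be continuous and in $L^1$, with $dd^cv\geq-b\Theta$. If $v$ is integrable for one of the measures $S\wedge\Theta_i^s$, then it is integrable for the other, and
$$\Big|\int v\,S\wedge\Theta_1^s-\int v\,S\wedge\Theta_2^s\Big|\leq2sb\|w\|_\infty.$$
\end{lemma}

\begin{proof}
If $v$ is bounded, integration by parts shows that the difference equals
$$\sum_{i=0}^{s-1}\int w\,dd^cv\wedge S\wedge\Theta_1^i\wedge\Theta_2^{s-1-i}.$$
The current $dd^cv$ is the difference of the positive closed currents $dd^cv+b\Theta$ and $b\Theta$, both of mass $b$. This gives the bound. In general, apply it to $\max(v,-N)$ and let $N\to\infty$.
\end{proof}

For a homogeneous polynomial $\Phi$, put $\|\Phi\|([z])=|\Phi(z)|/\|z\|^{\deg\Phi}$.

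\begin{lemma}\label{recip}
Let $\Phi$ be irreducible and $H=\{\Phi=0\}$. If the quasi-potential $u$ of $S$ is not identically $-\infty$ on $H$, then $\log\|\Phi\|$ is integrable for $S\wedge T^s$.
\end{lemma}

\begin{proof}
Put $v=\log\|\Phi\|$ and $u^\eta=u+\varphi_S^\eta\geq u$. By the Lelong--Poincar\'e formula,
$$\int v\,S^\eta\wedge\omega^s=\int v\,\omega^k+\int_Hu^\eta\,\omega^s-\deg\Phi\int u^\eta\,\omega^k.$$
Since $u$ is integrable on $H$, this stays bounded below as $\eta\to0$. As $v$ is upper semicontinuous, it is integrable for $S\wedge\omega^s$. Lemma \ref{compare} concludes.
\end{proof}

\subsection{Inverse branches}

Let $J$ be the Jacobian determinant of a homogeneous lift of $f$, and put
$$\lambda=C_0-2\log\|J\|.$$
We take $C_0$ so large that $\lambda\geq1$ and that the following form of the inverse function theorem holds. If $y$ is not critical, then $f$ has an inverse branch on $B(f(y),e^{-\lambda(y)})$ which sends $f(y)$ to $y$ and is $e^{\lambda(y)}$-Lipschitz. Composing such branches gives:

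\begin{lemma}\label{branch}
If $\lambda_n(y)<\infty$ and $0<r\leq1$, then $f^n$ has an inverse branch $g$ on $B(f^n(y),re^{-\lambda_n(y)})$ which sends $f^n(y)$ to $y$. For $0\leq j\leq n$, the map $f^j\circ g$ takes its values in $B(f^j(y),r)$.
\end{lemma}

Two distinct inverse branches on the same ball take distinct values at every point.

\section{Stable currents on an attracting set}

In this section we isolate a property shared by the invariant currents on small attracting sets and by those of the maps \eqref{family}. We then use it to count preimages.

\begin{defi}
Let $\tau\in\Cr(\proj^k)$ be invariant, with support $X\neq\proj^k$. We say that $\tau$ is \textbf{stable} if there is $\eta_0>0$ such that:
\begin{enumerate}[\upshape(S1)]
\item every neighbourhood of $X$ contains $f^n(X_{\eta_0})$ for all large $n$;
\item for each $\eta<\eta_0$, $\Lr^n(S^\eta-S)\to0$ weakly, uniformly in $S\in\Cr(X)$.
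\end{enumerate}
\end{defi}

A stable current is stable for every iterate of $f$. Its support is an attracting set. Indeed, if $\eta_0/2=r_0<r_1<\dots<r_{n-1}<\eta_0$ and $n$ is large, then $\bigcup_{j<n}f^j(X_{r_j})$ is a trapping region for $X$.

\begin{prop}\label{thin}
If an attracting set $\A$ has zero $(2k-1)$-dimensional Hausdorff measure, then every invariant current $\tau\in\Cr(\A)$ is stable.
\end{prop}

\begin{proof}
Let $U$ be a trapping region, and choose $\eta_0$ with $\A_{\eta_0}\subset U$. For $S\in\Cr(\A)$ and $\eta\leq\eta_0$, the function $\Lr^n\varphi_S^\eta\geq0$ vanishes outside $f^n(U)$.

Up to a constant, this function is the difference of the quasi-potentials of $\Lr^nS^\eta$ and $\Lr^nS$. The constant is bounded, because the function vanishes on a fixed open set when $n$ is large. So these functions form a relatively compact family in $L^1$. Any limit as $n\to\infty$, with $S$ allowed to vary, vanishes outside $\A$, hence almost everywhere. This proves (S2).

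Let $x\notin X$. By Eilenberg's inequality, almost every line through $x$ meets $\A$ in a set of zero length. Such a line contains arbitrarily small circles centred at $x$ which avoid $\A$. In suitable affine coordinates, $x$ therefore has a neighbourhood $B\times D\subset\C^{s}\times\C$, with $D$ a disc, such that
$$(\overline B\times\overline D)\cap X=\emptyset,\qquad(\overline B\times\partial D)\cap\A=\emptyset.$$
Put $\varphi=\varphi_\tau^{\eta_0}$. As $f(X)\subset X$, the function $\Lr^n\varphi$ is continuous off $X$. It is psh there, since $dd^c\Lr^n\varphi=\Lr^n\tau^{\eta_0}-\tau$. For large $n$ it vanishes on $\overline B\times\partial D$, hence on $B\times D$ by the maximum principle. Since $\varphi>0$ on $X_{\eta_0}$, the set $f^n(X_{\eta_0})$ avoids $B\times D$. Now (S1) follows by compactness.
\end{proof}

Until the end of this section, $\tau$ is a stable current, $X$ is its support and $u$ is its quasi-potential.

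\begin{lemma}\label{domin}
There is $C>0$ such that $S\leq C\tau$ for every $S\in\bigcap_n\Lr^n\Cr(X)$.
\end{lemma}

\begin{proof}
Fix $\eta<\eta_0$ and write $S=\Lr^nS_n$ with $S_n\in\Cr(X)$. By Lemma \ref{reg}, $S_n^{\eta/2}\leq C\tau^\eta$, with $C$ independent of $S_n$. Apply $\Lr^n$. By (S2), the two sides converge to $S$ and $C\tau$.
\end{proof}

\begin{lemma}\label{siu}
Let $\tau=\tau'+\tau''$ be the Siu decomposition, where $\tau'$ is a countable combination of hypersurfaces and $\tau''$ charges no hypersurface. Then $\tau'$ and $\tau''$ are invariant, and $\tau'$ is a finite combination.
\end{lemma}

\begin{proof}
Since $f$ is finite, $\Lr$ preserves both types of currents, so both parts are invariant. For an irreducible hypersurface $H$, the operator $\Lr$ sends $[H]/\deg H$ to $[f(H)]/\deg f(H)$. The masses of the components of $\tau'$ thus form a finite measure, on a countable set, which is invariant under $H\mapsto f(H)$. It is carried by cycles. Each cycle defines an invariant element of $\Cr(X)$, so by Lemma \ref{domin} it carries mass at least $1/C$.
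\end{proof}

\begin{prop}\label{integr}
Assume that $\tau$ charges no hypersurface. Then $\log\|\Phi\|\in L^1(\nu)$ for every homogeneous polynomial $\Phi\neq0$. In particular, $\lambda\in L^1(\nu)$, and the Lelong number of $\tau$ is zero at $\nu$-almost every point.
\end{prop}

\begin{proof}
Suppose that $u\equiv-\infty$ on an irreducible hypersurface $H_0$. If $h$ is a smooth potential of $\omega$ near a fibre of $f$, then $\Lr(u+h)$ is a psh local potential of $\Lr\tau=\tau$. So every pole of $u$ is the image of a pole of $u$. On an irreducible hypersurface, the poles of $u$ either fill it or have zero measure. Hence $u\equiv-\infty$ on some component $H_1$ of $f^{-1}(H_0)$.

By induction we get irreducible hypersurfaces $H_n$ with $f^n(H_n)=H_0$, on which $u\equiv-\infty$. They lie in $X$, since $u$ is smooth off $X$. Thus $[H_0]/\deg H_0\in\bigcap\Lr^n\Cr(X)$. By Lemma \ref{domin}, $\tau$ charges $H_0$, a contradiction.

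Lemma \ref{recip} now gives the integrability, so $\nu$ charges no hypersurface. By Siu's theorem, the points with positive Lelong number lie in a countable union of hypersurfaces.
\end{proof}

The next lemma shows that $u$ is very negative at points having many preimages near $X$.

\begin{lemma}\label{drift}
There are $q\geq1$, $\eta>0$ and $C>0$ such that
$$\sum_{n\geq0}\Lr^{qn}\one_{X_\eta}\leq C(1-u)\qquad\text{Lebesgue almost everywhere.}$$
\end{lemma}

\begin{proof}
Take $2\eta<\eta_0$, and put $\varphi=\varphi_\tau^{2\eta}$ and $K=\overline{X_\eta}$. Then $2c:=\inf_K\varphi$ is positive. The function $u+\Lr^n\varphi$ agrees almost everywhere with a quasi-psh function $u^{(n)}$ such that $\omega+dd^cu^{(n)}=\Lr^n\tau^{2\eta}$. By (S2) these currents converge to $\tau$, and by (S1) we have $u^{(n)}=u$ on a fixed open set for large $n$. Hence $u^{(n)}\to u$ in $L^1$. Since $u+\varphi$ is continuous, Hartogs' lemma gives
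$$\limsup_{n\to\infty}\,\sup_K\big(u^{(n)}-(u+\varphi)\big)\leq\sup_K(-\varphi)=-2c.$$
So for large $q$ we have $\Lr^q\varphi\leq\varphi-c$ almost everywhere on $K$. By (S1), we may also assume that $\Lr^q\varphi=0$ off $K$. Therefore
$$c\one_K\leq\varphi-\Lr^q\varphi\qquad\text{almost everywhere.}$$
Apply $\Lr^{qn}$ and sum over $n$. As $\varphi\geq0$, we get $c\sum_n\Lr^{qn}\one_K\leq\varphi$. Finally, $\varphi+u$ is bounded.
\end{proof}

We come to the key point. One should read it as saying that the folding entropy of $\nu$ is less than $s\log d$.

\begin{prop}\label{gap}
Assume that $\tau$ charges no hypersurface. Then there are $p\geq1$, a neighbourhood $W$ of $X$ and a smooth function $\psi$ such that
$$\Lr^p(\one_We^{-\psi})\leq1\ \text{ on }\proj^k\qquad\text{and}\qquad\int\psi\,d\nu<0.$$
\end{prop}

\begin{proof}
Replacing $f$ by an iterate, we may assume that $q=1$ in Lemma \ref{drift}. Put $r=\eta/2$ and $W=X_{r/2}$, and let $\chi$ be continuous with $\one_W\leq\chi\leq\one_{X_r}$.

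Fix $x\in\proj^k$ and $t\geq0$. By Lemma \ref{branch}, each $y\in f^{-n}(x)\cap X_r$ with $\lambda_n(y)\leq t$ gives an inverse branch on $B(x,re^{-t})$ with values in $X_\eta$. Distinct points $y$ give distinct branches. Hence
$$\Lr^n\big(\chi\one_{\{\lambda_n\leq t\}}\big)(x)\leq\Lr^n\one_{X_\eta}(x')\qquad\text{for all }x'\in B(x,re^{-t}).$$
Summing over $n$, using Lemma \ref{drift} and optimising in $x'$, we obtain
\begin{equation}\label{count}
\sum_n\Lr^n\big(\chi\one_{\{\lambda_n\leq t\}}\big)(x)\leq E(x,t):=C\Big(1-\sup_{B(x,re^{-t})}u\Big).
\end{equation}
By \eqref{lower}, $E(x,t)\leq C'(1+t)$. By Proposition \ref{integr}, $E(x,t)=o(t)$ for $\nu$-almost every $x$.

For $\delta>0$, consider the continuous functions $Z_n=\Lr^n(\chi e^{-\delta\lambda_n})$. Integrate \eqref{count} against $\delta e^{-\delta t}dt$ and then against $\nu$. This gives
$$\delta\sum_n\int Z_n\,d\nu\leq\int\!\!\int_0^\infty\delta E(x,t/\delta)\,e^{-t}\,dt\,d\nu(x).$$
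By dominated convergence, the right hand side tends to $0$ with $\delta$. Put $\bar\lambda=\int\lambda\,d\nu$, which is finite. The mean of $\int Z_n\,d\nu$ over $1\leq n\leq1/(\delta\bar\lambda)$ thus tends to $0$. So we can fix $\delta$ and $p\geq1$ with
$$\delta p\bar\lambda\leq1\qquad\text{and}\qquad\int Z_p\,d\nu<e^{-2}.$$
Choose $\beta>0$ with $\int Z_p\,d\nu+\beta d^p<e^{-2}$, and define a continuous function $\tilde\psi$ by
$$e^{-\tilde\psi}=\frac{e^{-\delta\lambda_p}+\beta}{Z_p\circ f^p+\beta d^p}.$$
Since $\Lr^p1=d^p$, we have $\Lr^p(\chi e^{-\tilde\psi})\leq1$. By the invariance of $\nu$ and Jensen's inequality,
$$\int\tilde\psi\,d\nu\leq\delta p\bar\lambda+\log\Big(\int Z_p\,d\nu+\beta d^p\Big)<-1.$$
Any smooth $\psi$ with $\tilde\psi\leq\psi\leq\tilde\psi+1$ is suitable.
\end{proof}

\section{The dimension of non algebraic attractors}

\begin{theorem}\label{dim}
If a stable current $\tau$ charges no hypersurface, then its support $X$ satisfies $\dim_HX>2k-2$.
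\end{theorem}

\begin{proof}[Proof of Theorem \ref{thA}]
Assume that $\dim_H\A\leq2k-2$, and let $\tau\in\Cr(\A)$ be invariant. It is stable by Proposition \ref{thin}, so its support is an attracting set. Decompose it as in Lemma \ref{siu}. If $\tau''\neq0$, then $\tau''$ divided by its mass is an invariant element of $\Cr(\A)$. It is stable by Proposition \ref{thin} again, and Theorem \ref{dim} gives a contradiction. So $\tau=\tau'$, whose support is an algebraic hypersurface. If $\A$ is an attractor, it coincides with this attracting hypersurface. Finally, pluripolar sets have Hausdorff dimension at most $2k-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
Replacing $f$ by an iterate, we may assume that $p=1$ in Proposition \ref{gap}. There are four steps. We first select good histories for $\nu$. We then show that good histories have positive measure for $\sigma_0=\tau\wedge\omega^s$ as well, although this measure is not invariant. The third step counts the corresponding inverse branches, and the last one estimates the mass which each of them carries.

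\medskip
\textbf{Step 1.} Good histories for $\nu$.
\medskip

Since $\lambda\in L^1(\nu)$, there are $\delta,a>0$ such that $\xi=\psi+\delta\lambda$ satisfies $\int\xi\,d\nu<-3a$. For $n\geq n_0$ and $y\in\proj^k$, put
$$\Psi_n(y)=\max_{n_0\leq i\leq n}\ \frac1i\sum_{j=1}^i\xi\big(f^{n-j}(y)\big),\qquad G_n=X\cap\{\Psi_n\leq-2a\}.$$
The sets $G_n$ are compact and $f(G_{n+1})\subset G_n$.

Apply Birkhoff's theorem to the inverse of the natural extension of $(f,\nu)$. On a set of histories of positive measure $2c_1$, the backward averages of $\xi$ converge to a limit less than $-3a$. Hence, for every large enough $n_0$,
\begin{equation}\label{birk}
\nu(\Psi_n\leq-3a)\geq c_1\qquad\text{for all }n\geq n_0.
\end{equation}

\medskip
\textbf{Step 2.} If $n_0$ is large, then $\sigma_n(G_n)\geq c_1/2$ for all $n\geq n_0$.
\medskip

The function $v=-\xi$ is quasi-psh, say $dd^cv\geq-b\omega$. Put
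$$\Sigma=\frac1{n_0}\sum_{j=1}^nv\circ f^{n-j},\qquad w_\kappa=\max(\Psi_n,\kappa)+\Sigma\quad(\kappa\in\mathbb R).$$
Expanding $\Psi_n$, we see that $w_\kappa$ is the maximum of $\kappa+\Sigma$ and of finitely many sums $\sum_jc_j\,v\circ f^{n-j}$ with $0\leq c_j\leq1/n_0$. Therefore $w_\kappa$ is quasi-psh, and
$$dd^cw_\kappa\geq-\frac b{n_0}\sum_{j=1}^nd^{n-j}T_{n-j}.$$
The last form has mass at most $bd^n/n_0$, and the same bound holds for $\Sigma$. Both $\Sigma$ and $w_\kappa$ are $\nu$-integrable. By Lemma \ref{compare} and \eqref{green}, they are $\sigma_n$-integrable, and
$$\Big|\int w_\kappa\,d\sigma_n-\int w_\kappa\,d\nu\Big|\leq\frac{2sb\|\gamma\|_\infty}{n_0}.$$
Where $\Sigma$ is finite, the function $(w_{-2a}-w_{-3a})/a$ takes its values in $[0,1]$. It equals $1$ on $\{\Psi_n\leq-3a\}$ and $0$ on $\{\Psi_n\geq-2a\}$. With \eqref{birk}, we get
$$\sigma_n(G_n)\geq c_1-\frac{4sb\|\gamma\|_\infty}{an_0},$$
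which proves the claim.

We now fix $n_0$ and put $m_n=f^n_*(\sigma_n|_{G_n})$. As $f(G_{n+1})\subset G_n$ and $f_*\sigma_{n+1}=\sigma_n$, these measures decrease. Their limit $m$ is a measure on $X$ of mass at least $c_1/2$.

\medskip
\textbf{Step 3.} Counting the good branches.
\medskip

Fix $r_0>0$ so small that $X_{r_0}\subset W$, that $|\psi(y)-\psi(y')|\leq a$ whenever $\dist(y,y')<r_0$, and that $\omega$ has a potential bounded by $1$ on each ball of radius $r_0$. If $y\in G_n$, then $\xi_n(y)\leq-2an$. Since $\lambda\geq0$, it follows that
$$\psi_n(y)\leq-2an\qquad\text{and}\qquad\lambda_n(y)\leq Mn,\quad\text{where }M=\|\psi\|_\infty/\delta.$$
Put $r_n=r_0e^{-Mn}/5$ and fix $x\in\proj^k$. By Lemma \ref{branch}, each $y\in G_n$ with $f^n(y)\in B(x,r_n)$ belongs to $g(B(x,r_n))$, for an inverse branch $g$ of $f^n$ defined on $B(x,4r_n)$. Call these branches good.

For such a branch, the orbit of $y'=g(x)$ stays $r_0$-close to that of $y$ up to time $n$. So it stays in $W$, and $\psi_n(y')\leq-an$. On the other hand, iterating the inequality $\Lr(\one_We^{-\psi})\leq1$ gives
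$$\sum e^{-\psi_n(y')}\leq d^{ns},$$
where the sum is over all $y'\in f^{-n}(x)$ whose first $n$ iterates, starting with $y'$, lie in $W$. Hence there are at most $d^{ns}e^{-an}$ good branches.

\medskip
\textbf{Step 4.} The mass of one branch, and conclusion.
\medskip

For a good branch $g$, a change of variables gives
$$\sigma_n\big(g(B(x,r_n))\big)=d^{-ns}\int_{B(x,r_n)}g^*\tau\wedge\omega^s.$$
The image of $g$ lies in a ball of radius $r_0$, on which $\omega=dd^ch$ with $|h|\leq1$. Thus $g^*\tau=dd^cw$, where $w=(u+h)\circ g$ is psh on $B(x,4r_n)$ and $w\leq1$.

Let $A\geq1$ be a Lipschitz constant for $f$. Then $f^n$ maps the ball $B(g(x),r_nA^{-n})$ into $B(x,r_n)$. By analytic continuation, $g\circ f^n$ is the identity on this ball, which therefore lies in $g(B(x,r_n))$. By \eqref{lower}, there is a point of $B(x,r_n)$ at which $w\geq-Cn$.

Apply the sub-mean value inequality at this point, in an affine chart centred at $x$. It shows that the mean of $|w|$ on $B(x,2r_n)$ is $O(n)$. Testing $dd^cw$ against a cut-off function, we get
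$$\int_{B(x,r_n)}dd^cw\wedge\omega^s\leq Cn\,r_n^{2s},$$
with $C$ independent of $x$, $n$ and $g$. Together with Step 3, this yields
$$m(B(x,r_n))\leq m_n(B(x,r_n))\leq Cn\,e^{-an}\,r_n^{2s}.$$
The ratio $r_n/r_{n+1}$ is constant. So for each $\alpha<a/M$ we have $m(B(x,r))\leq C_\alpha r^{2s+\alpha}$, for all $x$ and all small $r$. By the mass distribution principle, $\dim_HX\geq2s+a/M$.
\end{proof}

\section{Attracting sets of small topological degree in $\proj^2$}

In this section $f$, $U=U_\rho$ and $\A$ are as in Theorem \ref{thB}. Let $\pi$ be the projection from $o=[0:0:1]$ onto $L_\infty=\{t=0\}\simeq\proj^1$. Then $\pi\circ f=f_\infty\circ\pi$, where $f_\infty=[P:Q]$. The local degree $e(y)$ of $f$ at $y$ is that of $f_\infty$ at $\pi(y)$, multiplied by $d$ if $y\in L_\infty$.

The map $f$ sends each disc $\Delta_\zeta=U\cap\pi^{-1}(\zeta)$ into a uniformly smaller concentric subdisc of $\Delta_{f_\infty(\zeta)}$. By the Schwarz lemma, there are $C>0$ and $\theta<1$ with
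\begin{equation}\label{contract}
\operatorname{diam}f^n(\overline{\Delta_\zeta})\leq C\theta^n.
\end{equation}
As in \cite{FS,Ro}, it follows that $(\A,f)$ is a factor of the natural extension of $f_\infty$.

\begin{lemma}\label{fibred}
\begin{enumerate}[\upshape(a)]
\item If $K\subset U$ is compact, $f(K)=K$ and $\pi(K)=\proj^1$, then $K=\A$.
\item There is a unique invariant current $\tau\in\Cr(\overline U)$. It is stable and its support is $\A$.
\item An invariant probability measure $m$ on $\A$ is determined by $\pi_*m$. Its entropy satisfies $h(m)\leq\log d$, and equality implies $m=\nu$.
\end{enumerate}
\end{lemma}

In particular, $\tau$ is the attracting current of \cite{Di}.

\begin{proof}
(a) Clearly $K\subset\A$. Each point of $\A$ lies in some $f^n(\Delta_\zeta)$, and this set meets $K$. Now use \eqref{contract}.

(b) Let $\omega_1$ be the Fubini--Study form of $L_\infty$, and put $\mu_n=d^{-n}(f_\infty^n)^*\omega_1$. If $S\in\Cr(\overline U)$, then $\pi_*S=1$. So by \eqref{contract}, for every smooth function $\chi$,
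$$\langle\Lr^nS,\chi\,\pi^*\omega_1\rangle=\int(\chi\circ f^n)\,S\wedge\pi^*\mu_n=\int_{L_\infty}(\chi\circ f^n)\,\mu_n+O(\theta^n),$$
uniformly in $S$. Let $dd^cw$ be a limit value of $\Lr^n(S_n-S_n')$, with $S_n,S_n'\in\Cr(\overline U)$. Then $dd^cw\wedge\pi^*\omega_1=0$, and $w$ is pluriharmonic near $o$. So $w$ is harmonic on almost every line through $o$, and thus equal to $w(o)$ almost everywhere. This proves uniqueness and (S2). The support of $\tau$ meets every line, so it equals $\A$ by (a). This gives (S1).

(c) By \eqref{contract}, $\int\chi\,dm=\lim\int_{L_\infty}\chi\circ f^n\,d\pi_*m$, which proves the first claim. Hence $m$ is the image of the natural extension of $\pi_*m$, and $h(m)\leq h(\pi_*m)$. A rational map of degree $d$ has entropy $\log d$, and its unique measure of maximal entropy is $\lim\mu_n$ \cite{Ly,Ma}. Finally, $\pi^*\omega_1-\omega$ has a smooth potential near $\overline U$. So $\nu=\lim\tau\wedge\pi^*\mu_n$ and $\pi_*\nu=\lim\mu_n$.
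\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
By uniqueness and Lemma \ref{siu}, either $\A$ is an algebraic curve or $\tau$ charges no curve. In the second case $\dim_H\A>2$, by Theorem \ref{dim}.

The implication (i)$\Rightarrow$(ii) is proved in \cite{Da}. Assume now that (iii) fails. If $\A$ is a curve, then $u$ is unbounded. Otherwise, there is $x\in\A$ of period $n$ at which $f^n$ has local degree at least $d^n$. For each $j$, we then have $\Lr^{jn}\one_{\A_\eta}\geq1$ in a neighbourhood of $x$. By Lemma \ref{drift}, $u$ is unbounded again. Thus (ii)$\Rightarrow$(iii).

Finally, assume that (iii) holds and that (i) fails. For each $n$, some point $x_n$ has $N_n\geq d^n$ preimages in $\A$ under $f^n$. Let $m_n$ be the probability measure equidistributed on them, with multiplicities. Let $m$ be a limit value of $\frac1n\sum_{j<n}f^j_*m_n$; it is an invariant measure on $\A$. We reach a contradiction in three steps.

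\medskip
\textbf{Step 1.} We have $m\neq\nu$.
\medskip

Let $p$ and $\psi$ be given by Proposition \ref{gap}. For $0\leq i<p$, let $\psi^{[i]}$ be the sum of the functions $\psi\circ f^j$ with $0\leq j\leq n-p$ and $j\equiv i\pmod p$. Apply the inequality $\Lr^p(\one_We^{-\psi})\leq1$ to each block of $p$ iterates. At most $2p$ iterates remain, so
$$N_n\int e^{-\psi^{[i]}}dm_n\leq Cd^n,$$
with $C$ independent of $n$. By Jensen's inequality, $\int\psi^{[i]}dm_n\geq-\log C$. Summing over $i$ and dividing by $n$, we get $\int\psi\,dm\geq0$ in the limit. But $\int\psi\,d\nu<0$.

\medskip
\textbf{Step 2.} We have $h(m)+\int\log e\,dm\geq\log d$.
\medskip

Let $\Pa$ be a finite partition whose atoms have $m$-negligible boundaries. Let $e_\Pa(y)$ be the largest number of preimages that a point can have in the atom containing $y$. The atom of $\Pa^n=\bigvee_{j<n}f^{-j}\Pa$ containing $y$ contains at most $\prod_{j<n}e_\Pa(f^j(y))$ preimages of $x_n$. Therefore
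$$H_{m_n}(\Pa^n)\geq n\log d-\sum_{j<n}\int\log e_\Pa\circ f^j\,dm_n.$$
Misiurewicz's argument (see the proof of \cite[Theorem 8.6]{Wa}) shows that $\limsup\frac1nH_{m_n}(\Pa^n)\leq h(m)$ along the subsequence defining $m$. Hence $h(m)\geq\log d-\int\log e_\Pa\,dm$. We have $1\leq e_\Pa\leq d^2$, and for each $y$ we have $e_\Pa(y)\leq e(y)$ once the diameter of $\Pa$ is small enough. The claim follows by letting this diameter tend to $0$.

\medskip
\textbf{Step 3.} If $m'\neq\nu$ is an ergodic measure on $\A$, then $h(m')+\int\log e\,dm'<\log d$.
\medskip

If $m'$ has an atom, it is carried by a cycle, and the claim is (iii). Assume that $m'$ has no atom. By Lemma \ref{fibred}(c), it is enough to show that $m'$ does not charge the critical set. This set consists of $L_\infty$ and finitely many fibres of $\pi$.

If $m'$ charged a fibre, then $\pi_*m'$ would be carried by a cycle, and so would $m'$, by \eqref{contract}. If $m'$ charged $L_\infty$, then by recurrence $L_\infty\cap f^{-n}(L_\infty)$ would be infinite for some $n\geq1$. The line $L_\infty$ would be periodic, and its orbit would equal $\A$ by Lemma \ref{fibred}(a). This contradicts (iii).

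\medskip
The measure $\nu$ does not charge the critical set (Proposition \ref{integr}), so the same quantity is at most $\log d$ for $\nu$. By Steps 2 and 3, almost every ergodic component of $m$ equals $\nu$. This contradicts Step 1.
\end{proof}

\begin{rmq}
Suppose that $f_\infty$ has no periodic critical point. A cycle of $f$ can then violate (iii) only if it is contained in $L_\infty$, which means that $R$ vanishes on a whole cycle of $f_\infty$. Apart from this case, $f$ is of small topological degree on $\A$ as soon as $\A$ is not algebraic.
\end{rmq}

\section{Further results and open problems}

\subsection{A pluripolar non algebraic attracting set}

\begin{proof}[Proof of Theorem \ref{thC}(1)]
The map $f(z,w)=(z',w')=(100z+w^2,z^2)$ extends holomorphically to $\proj^2$. In the maximum norm, $\|f(x)\|\geq\|x\|^2-100\|x\|$. So the line at infinity $L_\infty$ is attracting, and its basin contains $\{\|x\|>102\}$.

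Let $\Gamma=\{|w|^2\leq50|z|\}$. On $\Gamma$ we have $|z'|\geq50|z|$. If moreover $|z|^3\leq2500$, then $|w'|^2=|z|^4\leq50|z'|$, so the image lies in $\Gamma$. Otherwise $|w'|>2500^{2/3}>102$. Hence $\Gamma\setminus\{0\}$ lies in the basin of $L_\infty$.

The origin is a fixed point with eigenvalues $100$ and $0$. Let $U_0=\{\|x\|<\eta\}$ with $\eta$ small. The points having a full backward orbit in $U_0$ form the local unstable manifold. This is a graph $w=O(z^2)$, so it is contained in $\Gamma$. Let $W^u$ be the union of its forward images.

On the compact set $f(\overline{U_0})\setminus U_0$ we have $|z|\geq\eta$ and $|w|\leq\eta^2$, so this set lies in $\Gamma\setminus\{0\}$. It is therefore contained in a trapping region $U_1$ for $L_\infty$, and $U_0\cup U_1$ is a trapping region. A backward orbit in $U_0\cup U_1$ either visits $U_1$ infinitely often or eventually stays in $U_0$. So the associated attracting set is
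$$\A=L_\infty\cup W^u.$$
It is a countable union of holomorphic images of discs. Hence it is pluripolar and of Hausdorff dimension $2$.

If $\A$ were algebraic, the closure of $W^u$ would be an invariant curve. The map $f$ has degree at least $2$ on such a curve, so it would have infinitely many periodic points in $W^u$. But $W^u\setminus\{0\}$ lies in the basin of $L_\infty$.
\end{proof}

\subsection{Quasi-potentials which are not H\"older continuous}

\begin{proof}[Proof of Theorem \ref{thC}(2)]
Choose $F=(P,Q)$ such that $f_\infty$ has no periodic critical point and has a cycle of exact period $2$. Choose non zero vectors $a_0,a_1,b,b'\in\C^2$, spanning four distinct lines, with
$$F(a_0)=a_1,\qquad F(a_1)=a_0,\qquad F(b)=F(b')=b.$$
A generic $R_0$ vanishing at $a_1$ has the following properties: $R_0(a_0)\neq0$, $R_0(b)\neq0$, $R_0(b')^d\neq R_0(b)^d$, and $R_0$ vanishes on no whole cycle of $f_\infty$. These are open conditions, since only cycles of period at most $d$ are involved.

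Take $R_1$ with $R_1(a_0)=0$ and $R_1(a_1)=1$. For small $\eps\neq0$, put
$$R=R_0-\eps^{d-1}R_0(a_0)^dR_1.$$
The map \eqref{family} has a trapping region $U_\rho$ with $\rho=O(|\eps|)$. It exchanges the points $[a_0:0]$ and $[a_1:\eps R_0(a_0)]$.

We first check that $\A$ is not algebraic. In the coordinate $y\mapsto[b:\eps y]$, the map $f$ acts on the fibre over $[b]$ by $h(y)=R(b)+\eps^{d-1}y^d$. For small $\eps$, this is an injective contraction of a fixed small disc $D$ centred at $R_0(b)$. Let $y_*\in D$ be its fixed point. The set $\A$ meets the fibre over $[b']$, so it contains a point $[b:\eps y']$ with $y'=R_0(b')+O(\eps^{d-1})$. Then $h(y')\in D$, and $h(y')\neq y_*$ because $(y')^d\neq y_*^d$. So the orbit of $y'$ is infinite. Thus $\A$ meets this fibre in an infinite set without containing it, and $\A$ is not algebraic.

By Theorem \ref{thB} and the remark after its proof, $f$ is of small topological degree on $\A$. By \cite[Theorem 1.2]{DT}, the quasi-potential $u$ of $\tau$ is continuous.

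Let $l$ be the fibre over $[a_0]$, and consider the probability measure $m=\tau\wedge[l]$. Since $(f^2)^*[l]\geq[l]$, we have
$$m=d^{-2}f^2_*\big(\tau\wedge(f^2)^*[l]\big)\geq d^{-2}f^2_*m.$$
The restriction of $f^2$ to $l$ has a fixed point of local degree $d$ at $[a_0:0]$. By \eqref{contract}, this point attracts $l\cap\overline{U_\rho}$ uniformly. So for some $c>0$ and all large $j$, the map $f^{2j}$ sends $\supp m$ into the disc $D_j$ of radius $r_j=\exp(-cd^j)$ around this point. Hence
$$m(D_j)\geq d^{-2j}=c^2|\log r_j|^{-2}.$$
On the other hand, $m(D_j)$ is at most a constant times the sum of $r_j^2$ and the oscillation of $u$ on the disc of radius $2r_j$. This oscillation is therefore at least $c'|\log r_j|^{-2}$, with $c'>0$.
\end{proof}

The logarithmic modulus of continuity found in \cite{DT} is thus of the right form.

\subsection{Open questions}

Our arguments do not settle the following two problems.

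\begin{itemize}
\item Let $\A$ be a non algebraic attractor of dimension $n$, in the sense of \cite{Da}, with $n\leq k-2$. Is $\dim_H\A>2n$? We use codimension $1$ in an essential way in Proposition \ref{integr} and Lemma \ref{drift}.
\item Is there a criterion like (iii) of Theorem \ref{thB} for endomorphisms which preserve no pencil of lines? Our proof uses the pencil both to obtain stability and to know that $\nu$ is the only possible measure of maximal entropy on $\A$.
\end{itemize}

\end{document}
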